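# The price of an unknown covariance in functional linear regression with discretely observed curves

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the minimax prediction rate in function-on-function linear regression when each of $n$ predictor curves is seen at $p$ noisy random points, each response curve at $q$ points, and the covariance operator is unknown. The rates established so far for scalar responses are also the rates for known covariance. We give a necessary and sufficient condition for the known-covariance rate to be attainable at all sampling frequencies. When it fails there is a further, polynomially slower regime, with rate
$$\Big((np^2)^{-2s/(4s+1)}\big/\log^2 n\Big)^{\alpha/a}.$$
Here $a$ is the eigenvalue decay, $\alpha$ the regularity of the slope, and $s$ the Sobolev smoothness of the predictor. The logarithm is a gain, and its exponent is exact. The upper bound needs only fourth moments and no eigenvalue gaps. The lower bound holds for Gaussian curves with i.i.d. Gaussian measurement errors.

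## 1. Introduction

### 1.1 Model

Let $Y=SX+\varepsilon$, where $X$ and $\varepsilon$ are independent centred elements of $L^2[0,1]$ and $S$ is a Hilbert–Schmidt operator. Let $\Gamma$ be the covariance operator of $X$, with nonzero eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and eigenfunctions $\varphi_j$. Without loss of generality $S=0$ on $\ker\Gamma$.

For $n$ independent copies $(X_i,Y_i)$ we observe the sampling times and
$$U_{il}=X_i(T_{il})+\delta_{il}\quad(l\le p),\qquad U'_{il}=Y_i(T'_{il})+\delta'_{il}\quad(l\le q).$$
The pairs $(T_{il},\delta_{il})$ are i.i.d., with $T$ uniform on $[0,1]$, $E[\delta\mid T]=0$ and $E[\delta^2\mid T]\le L$. The same holds for the pairs $(T'_{il},\delta'_{il})$. The two families are independent of each other and of the curves.

Fix $a>1$, $\alpha\ge a$, $1/2<s\le a/2$ and $r>1/2$. Let $\mathcal F$ be the class of models satisfying the following conditions.

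* **(A1)** $L^{-1}j^{-a}\le\lambda_j\le Lj^{-a}$ for all $j$.
* **(A2)** $\sum_j j^{\alpha}\|S\Gamma^{1/2}\varphi_j\|^2\le L$.
* **(A3)** $\|\Gamma^{1/2}f\|_{H^s}^2\le L\|f\|^2$ for all $f$, and $E\|SX\|_{H^r}^2\le L$.
* **(A4)** $\operatorname{Var}\langle X,MX\rangle\le L\|\Gamma^{1/2}M\Gamma^{1/2}\|_{\rm HS}^2$ for all bounded $M$, and $\sup_tE\varepsilon(t)^2\le L$.

Condition (A2) is the ellipsoid of Chagny, Meynaoui and Roche [1] in the input direction. The restriction $\alpha\ge a$ makes $\|S\|_{\rm HS}$ bounded.

Condition (A3) is Sobolev smoothness of the curves. Its first part follows from $E\|X\|_{H^s}^2\le L$, and together with (A1) it forces $2s\le a$. The first part of (A4) holds when the standardized principal component scores are independent with bounded fourth moments.

The minimax prediction risk is
$$\mathcal R=\inf_{\hat S}\sup_{\mathcal F}E\|\hat SX_{n+1}-SX_{n+1}\|^2=\inf_{\hat S}\sup_{\mathcal F}E\|(\hat S-S)\Gamma^{1/2}\|_{\rm HS}^2 .$$
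Let $\mathcal R_{\rm known}$ be the same quantity when $\hat S$ may depend on $\Gamma$.

### 1.2 Previous results

For fully observed curves, [1], following Crambes and Mas [2], obtained the minimax rate $n^{-\alpha/(\alpha+1)}$. They also proved an oracle inequality in the empirical norm.

The discretely observed problem goes back to Yao, Müller and Wang [3]. Zhou, Yao and Zhang [4] recovered the fully observed rate for scalar responses when $p$ is large enough. Sphabmixay [5] did so on a common grid.

The best results for all $p$ date from 2026. For a scalar response they give, in our notation,
$$n^{-\alpha/(\alpha+1)}+(np)^{-\alpha/(\alpha+a+1)}.\tag{1}$$

* Yan and Yao [6] obtained minimax rates when regularity is measured through a given reproducing kernel. These reduce to (1) when the kernel and $\Gamma$ share their eigenfunctions. For functional responses with tensor-product smoothness they found one more term, which depends on $nq$.
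* Cai and Li [7] obtained minimax and adaptive results when the eigenfunctions are known.
* Yan and Yao [8] showed that regression on estimated principal components attains (1) in probability, under regularity conditions on the spectrum and the eigenfunctions.

The rate (1) is also the rate for known $\Gamma$. We determine when it is attainable with $\Gamma$ unknown, and what replaces it otherwise.

### 1.3 Main theorem

Define
$$\mathcal E=\max\Big\{n^{-\frac1{1+\frac1\alpha}},\ (np)^{-\frac1{1+\frac{1+a}\alpha}},\ (nq)^{-\frac1{1+\frac1\alpha+\frac1{2r}}},\ (npq)^{-\frac1{1+\frac{1+a}\alpha+\frac1{2r}}}\Big\},$$
$$\mu_0=\mathcal E^{a/\alpha},\qquad \mu_*=(np^2)^{-2s/(4s+1)}.$$
All constants, including those in $\lesssim$ and $\asymp$, depend only on $(a,\alpha,s,r,L)$.

**Theorem 1.** *Let $L\ge L_0(a,\alpha,s,r)$. For all $n\ge2$, $p\ge2$ and $q\ge1$ we have $\mathcal R_{\rm known}\asymp\mathcal E$, and*
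$$\mathcal E+\Big(\frac{\mu_*}{\log^2n}\Big)^{\alpha/a}\ \lesssim\ \mathcal R\ \lesssim\ \mathcal E+\Big(\frac{\mu_*}{\log^2(e+\mu_*/\mu_0)}\Big)^{\alpha/a}.$$
*The lower bounds hold for Gaussian curves with i.i.d. $N(0,1)$ measurement errors. For a directly observed scalar response, the same statements hold with the two terms containing $q$ deleted from $\mathcal E$.*

**Corollary 2.** *If $p\asymp n^u$ and $q\asymp n^v$ for fixed $u,v\ge0$, then, with constants depending also on $u,v$,*
$$\mathcal R\asymp\mathcal E+(np^2)^{-\frac{2s\alpha}{(4s+1)a}}(\log n)^{-2\alpha/a}.$$
*Moreover, $\mathcal R\asymp\mathcal R_{\rm known}$ uniformly in $(n,p,q)$ if and only if*
$$\alpha+1\ge a+\frac a{2s}.\tag{2}$$
*If (2) fails, then $\mathcal R/\mathcal R_{\rm known}$ grows at least like a power of $n$ when $p$ is bounded and either the response is scalar or $q\ge n$.*

*Proof.* Under polynomial sampling $\mu_*/\mu_0\asymp n^w$ for some real $w$. If $w\le0$, both sides in Theorem 1 are of order $\mathcal E$. If $w>0$, the two logarithms have the same order.

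We always have $\mu_0\ge(np)^{-1/(1+(\alpha+1)/a)}$, and under (2) this is at least $\mu_*$. For bounded $p$, and a scalar response or $q\ge n$, this lower bound on $\mu_0$ is sharp. If (2) fails, it is polynomially smaller than $\mu_*$. ∎

For example, take $a=\alpha=4$, $s=1$, a scalar response and $p\asymp n^u$.

| Sampling | Known covariance | Unknown covariance |
|---|---|---|
| $0\le u<1/8$ | $(np)^{-4/9}$ | $(np^2)^{-2/5}/\log^2n$ |
| $1/8\le u\le4/5$ | $(np)^{-4/9}$ | $(np)^{-4/9}$ |
| $u\ge4/5$ | $n^{-4/5}$ | $n^{-4/5}$ |

The new results are the $np^2$ regime with its exact logarithm, the criterion (2), and the attainment of $\mathcal E$ whenever $\mu_*\lesssim\mu_0$ without eigenvalue gaps.

Our estimator is tuned using the class parameters, and we make no claim about adaptivity or computing time. For sampling sequences that are not powers of $n$, the two bounds can differ by a power of $\log n$. This happens only when $\mu_*/\mu_0$ tends to infinity more slowly than every power of $n$.

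### 1.4 Ideas and credit

Under (A3), an eigenfunction with eigenvalue $\mu$ can lie anywhere in a space of dimension $D\approx\mu^{-1/(2s)}$. The empirical covariance on that space has spectral noise of order $\sqrt{D/(np^2)}$. This noise equals $\mu$ at $\mu=\mu_*$, the analogue of the spiked-covariance threshold of [9]. Theorem 1 says that prediction can use eigendirections below this threshold, down to $\mu_*/\log^2n$ and no further.

The upper bound estimates a polynomial in the covariance without bias. This strategy is known from functional estimation [10, 11] and from the estimation of explained variance [12]. Our polynomial is an accelerated Landweber iteration (compare [13]), combined with an extrapolation across resolution levels.

The lower bound hides Nesterov's tridiagonal quadratic [14] in a random frame. A suitable prior turns the posterior into a weakly coupled Ising chain. We analyse the chain using the Gaussian mixture representation employed by Bauerschmidt and Bodineau [15].

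**Notation.** Put $\gamma=\alpha/(2a)\ge1/2$ and $\Gamma_x=\Gamma+xI$. The definition of $\mu_0$ is equivalent to
$$n\mu_0^{2\gamma+1/a}\min(1,p\mu_0)\min(1,q\mu_0^{\gamma/r})=1.\tag{3}$$
Given (A1), condition (A2) is equivalent up to constants to $\|S\Gamma^{1/2-\gamma}\|_{\rm HS}\lesssim1$.

Let $e_1,e_2,\dots$ be the orthonormal Legendre polynomials on $[0,1]$, and let $P_D$ be the projection on the first $D$ of them. Jackson's inequality and (A3) give the first two bounds below, and (A1) gives the third:
$$\|(I-P_D)\Gamma^{1/2}\|\lesssim D^{-s},\qquad \|(I-P_J)S\Gamma^{1/2}\|_{\rm HS}\lesssim J^{-r},\qquad \operatorname{tr}(\Gamma\Gamma_x^{-1})\lesssim x^{-1/a}.\tag{4}$$
For a scalar response, take $J=1$ in the proofs and use $Y$ itself in place of the response measurements.

## 2. Two lemmas on unbiased estimation

Let $\xi_1,\dots,\xi_n$ be i.i.d. in $\mathbb R^d$ with mean $\vartheta$ and covariance $\mathcal C$. Let $\mathcal P$ be a polynomial map of degree at most $n$ from $\mathbb R^d$ to a Hilbert space.

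By polarization there is a unique symmetric function $\hat{\mathcal P}(\xi_1,\dots,\xi_n)$, affine in each argument, with $\hat{\mathcal P}(x,\dots,x)=\mathcal P(x)$. This is the usual U-statistic, and $E\hat{\mathcal P}=\mathcal P(\vartheta)$.

A standard complex Gaussian array has independent rotation-invariant Gaussian entries of unit variance.

**Lemma 3.** *Let $\mathcal C'\succeq(e/n)\mathcal C$. Let $Z,Z'$ be independent copies of $\mathcal C'^{1/2}G$, where $G$ is standard complex Gaussian. Then*
$$E\|\hat{\mathcal P}-\mathcal P(\vartheta)\|^2\le E\|d\mathcal P(\vartheta+Z)[Z']\|^2 .$$

*Proof.* Write $\mathcal P(\vartheta+x)=\sum_kp_k(x^{\otimes k})$ with symmetric $p_k$. By uniqueness,
$$\hat{\mathcal P}=\sum_k\binom nk^{-1}\sum_{|I|=k}p_k\Big(\bigotimes_{i\in I}(\xi_i-\vartheta)\Big).$$
The summands are orthogonal, so the variance is $\sum_{k\ge1}\binom nk^{-1}\operatorname{tr}(p_k\mathcal C^{\otimes k}p_k^*)$.

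Since $n(n-1)\cdots(n-k+1)\ge(n!)^{k/n}\ge(n/e)^k$, the variance is at most $\sum_{k\ge1}k!\,b_k$, where $b_k=\operatorname{tr}(p_k\mathcal C'^{\otimes k}p_k^*)$.

On the other hand, $d\mathcal P(\vartheta+Z)[Z']=\sum_kk\,p_k(Z^{\otimes(k-1)}\otimes Z')$. These terms are orthogonal by rotation invariance. By Wick's formula their second moments are $k^2(k-1)!\,b_k\ge k!\,b_k$. ∎

Fix dimensions $\bar D$ and $J$, and write $P=P_{\bar D}$. Split $\{1,\dots,p\}$ into sets $I_1,I_2$, each of size at least $p/3$. For one subject put
$$\hat X^{(h)}=\frac1{|I_h|}\sum_{l\in I_h}U_l\sum_{k\le\bar D}e_k(T_l)e_k\quad(h=1,2),\qquad \hat Y=\frac1q\sum_{l\le q}U'_l\sum_{k\le J}e_k(T'_l)e_k .$$
Identify these functions with their coefficient vectors, and let
$$\xi=\big(\hat X^{(1)}\hat X^{(2)\top},\ \hat X^{(1)}\hat Y^\top\big).$$
Its mean is $\vartheta=(P\Gamma P,\,P\Gamma\beta)$, where $\beta=S^*P_J$.

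**Lemma 4.** *Let $\tau\ge1/p$, $\Sigma=P\Gamma_\tau P$ and $\Omega=P_J(\operatorname{Cov}Y+I/q)P_J$. Then $\operatorname{tr}\Omega\lesssim\Lambda:=1+J/q$. For all matrices $M$ of the appropriate size,*
$$\operatorname{Var}\langle\hat X^{(1)},M\hat X^{(2)}\rangle\lesssim\|\Sigma^{1/2}M\Sigma^{1/2}\|_{\rm HS}^2,\qquad \operatorname{Var}\langle\hat X^{(1)},M\hat Y\rangle\lesssim\|\Sigma^{1/2}M\Omega^{1/2}\|_{\rm HS}^2 .$$
*The same holds for any orthonormal system in place of $(e_k)$.*

*Proof.* By (A3) and Sobolev embedding, for almost every $t$,
$$EX(t)^2=\sum_j\lambda_j\varphi_j(t)^2=\sup_{\|f\|\le1}(\Gamma^{1/2}f)(t)^2\lesssim1 .$$
Likewise $EY(t)^2\lesssim1$, which bounds $\operatorname{tr}\Omega$.

Condition (A4) with $M$ of rank one gives $E\ell^4\lesssim(E\ell^2)^2$ for linear forms $\ell$ in $X$. This extends to their mean-square limits, such as $X(t)$. Since $\varepsilon$ is independent of $X$, it follows that
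$$E\ell^2\ell'^2\lesssim E\ell^2\,E\ell'^2\qquad(\ell\text{ linear in }X,\ \ell'\text{ linear in }(X,\varepsilon)).\tag{5}$$

Write $\hat X^{(1)}=PX+N_1$ and $\hat Y=P_JY+N_2$. Given the curves, $N_1$ and $N_2$ are independent and centred. Their covariance forms are at most $\frac3p\int f^2(X^2+L)$ and $\frac1q\int f^2(Y^2+L)$. Hence (5) gives
$$E\langle N_1,MY\rangle^2\lesssim\tfrac1p\|M(\operatorname{Cov}Y)^{1/2}\|_{\rm HS}^2,\quad E\langle X,MN_2\rangle^2\lesssim\tfrac1q\|\Gamma^{1/2}M\|_{\rm HS}^2,\quad E\langle N_1,MN_2\rangle^2\lesssim\tfrac1{pq}\|M\|_{\rm HS}^2 .$$
By (A4),
$$\operatorname{Var}\langle X,MY\rangle=\operatorname{Var}\langle X,MSX\rangle+E\langle X,M\varepsilon\rangle^2\lesssim\|\Gamma^{1/2}M(\operatorname{Cov}Y)^{1/2}\|_{\rm HS}^2 .$$
Adding the four terms proves the second inequality. The first is the same calculation with $X$ in place of $Y$. ∎

## 3. The upper bound

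We may assume that $n$ is large. Indeed $\mathcal E\ge1/n$, and $\hat S=0$ has bounded risk.

### 3.1 The estimator

Three constants are chosen below, in this order: a small step $\eta\le\min(1,1/L)$, a large integer $C_1$, and a small $c_0\le1$. Set
$$\mu=\max(\mu_0,\mu_*),\quad K=1+\lfloor c_0\log(\mu/\mu_0)\rfloor,\quad N=C_1K,\quad J=\lceil\mu_0^{-\gamma/r}\rceil,\quad\tau=\mu+1/p .$$
Let $D=\lceil\mu^{-1/(2s)}\rceil$ if $\gamma<1$, and $D=\lceil\mu^{-\gamma}\rceil$ if $\gamma\ge1$. Then, for some $c>0$,
$$D^{-2s}\le\mu,\qquad \mu^{-1/a}\le D,\qquad D+\frac1\mu\lesssim n^{1-c},\qquad K\lesssim\log n\lesssim D,\qquad \frac{D\tau^2}{n\mu^2}\lesssim1.\tag{6}$$
The third and fourth bounds use $n\mu_0^{2\gamma+1/a}\ge1$ and $\mu\le n^{-c}$. For the last it suffices that $D\lesssim np^2\mu^2$. If $\gamma<1$, this follows from $\mu\ge\mu_*$. If $\gamma\ge1$, then (3) gives $np\mu^2\ge\mu^{1-2\gamma}\ge\mu^{-\gamma}$.

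Take $\bar D=2^ND$. For $\zeta\in\mathbb C$ define
$$H=H_\zeta=P_D+\sum_{l=1}^N\zeta^l\,(P_{2^lD}-P_{2^{l-1}D}).$$
For a $\bar D\times\bar D$ matrix $M$ and a $\bar D\times J$ matrix $g$, define
$$\beta_0=0,\qquad\beta_{k+1}=\beta_k+\eta H_\zeta^2(g-M\beta_k).\tag{7}$$
Then $\beta_k$ is a polynomial in $(M,g,\zeta)$ with real coefficients. Its degree in $(M,g)$ is at most $k$.

For a polynomial $f=\sum_lf_l\zeta^l$, let $\mathcal Tf=\sum_{l\le N}f_l$. Cauchy's formula gives
$$\|\mathcal Tf-f(1)\|\lesssim2^{-N/2}\max_{|\zeta|=\sqrt2}\|f(\zeta)\|,\qquad \mathcal Tf=\int_{|\zeta|=1/2}f(\zeta)\sum_{l=0}^N\zeta^{-l}\,d\sigma(\zeta),\tag{8}$$
where $\sigma$ is the uniform probability on the circle.

Finally let
$$\pi(y)=y\Big(\frac{1-\cos(K\arccos y)}{K^2(1-y)}\Big)^{\lceil\gamma\rceil}=\sum_{j=1}^{K'}\pi_jy^j,\qquad K'\le\lceil\gamma\rceil K .$$
The bracket is a polynomial equal to $1$ at $y=1$. On $[-1,1]$ it lies between $0$ and $\min\{1,2/(K^2(1-y))\}$. Thus $\sum_j\pi_j=1$ and $|\pi|\le1$ on $[-1,1]$. Bernstein's growth bound gives $|\pi|\le(1+\sqrt2)^{K'}$ on the unit circle, so $\sum_j|\pi_j|\le e^{CK}$.

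With $t_0=\lceil1/\mu\rceil$, put
$$\mathcal P(M,g)=\sum_j\pi_j\,\mathcal T\beta_{jt_0}(M,g,\cdot).$$
Its degree is $O(K/\mu)=o(n)$. Our estimator is $\hat S=\hat{\mathcal P}(\xi_1,\dots,\xi_n)^*$. By (4),
$$E\|(\hat S-S)\Gamma^{1/2}\|_{\rm HS}^2\le C\mathcal E+\|\Gamma^{1/2}(\mathcal P(\vartheta)-\beta)\|_{\rm HS}^2+E\|\Gamma^{1/2}(\hat{\mathcal P}-\mathcal P(\vartheta))\|_{\rm HS}^2.\tag{9}$$
In the rest of this section $t\le K't_0\lesssim K/\mu$.

### 3.2 Bias

Write $\Gamma^{1/2}\beta=\Gamma^\gamma w$ with $\|w\|_{\rm HS}\lesssim1$. Let $\Delta_\zeta=\Gamma^{1/2}(I-H_\zeta^2)\Gamma^{1/2}$. At $(M,g)=\vartheta$, the recursion (7) gives
$$\Gamma^{1/2}(\beta-\beta_t)=(I-\eta\Gamma+\eta\Delta_\zeta)^t\Gamma^\gamma w=(I-\eta\Gamma)^t\Gamma^\gamma w+\rho_t(\zeta),$$
where
$$\rho_t(\zeta)=\sum_{k<t}(I-\eta\Gamma+\eta\Delta_\zeta)^{t-1-k}\,\eta\Delta_\zeta\,(I-\eta\Gamma)^k\Gamma^\gamma w .$$
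Therefore
$$\|\rho_t(\zeta)\|_{\rm HS}\lesssim e^{t\|\Delta_\zeta\|}\,\|\Delta_\zeta\|\sum_{k=1}^tk^{-\gamma}.$$

By (4) and $s>1/2$, for $|\zeta|\le\sqrt2$,
$$\|\Delta_\zeta\|\lesssim D^{-2s}\sum_{l\ge0}2^l2^{-2sl}\lesssim D^{-2s},\qquad\text{and}\qquad\|\Delta_1\|\lesssim2^{-N}D^{-2s}.$$
We also have $D^{-2s}\sum_{k\le t}k^{-\gamma}\lesssim K\mu^\gamma$. For $\gamma<1$ the left side is $O(\mu(K/\mu)^{1-\gamma})$. For $\gamma\ge1$ it is $O(\mu^{2s\gamma}\log(eK/\mu))$.

The first part of (8) now gives
$$\sum_j|\pi_j|\,\|\mathcal T\rho_{jt_0}\|_{\rm HS}\lesssim2^{-N/2}e^{CK}\mu^\gamma,$$
with $C$ independent of $N$. Choose $C_1$ so that this is $O(e^{-K}\mu^\gamma)$.

The remaining part of the bias is $\pi((I-\eta\Gamma)^{t_0})\Gamma^\gamma w$. For $0<x\le\|\Gamma\|$ and $v=\eta t_0x$,
$$x^\gamma\,|\pi((1-\eta x)^{t_0})|\le\Big(\frac{v\mu}\eta\Big)^\gamma e^{-v}\Big(\frac2{K^2(1-e^{-v})}\Big)^\gamma\lesssim\Big(\frac\mu{K^2}\Big)^\gamma .$$
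Hence
$$\|\Gamma^{1/2}(\mathcal P(\vartheta)-\beta)\|_{\rm HS}^2\lesssim(\mu/K^2)^{2\gamma}.\tag{10}$$

### 3.3 Variance

By Lemma 4, we may apply Lemma 3 with the perturbation
$$(Z,z)=Cn^{-1/2}\big(\Sigma^{1/2}G_1\Sigma^{1/2},\ \Sigma^{1/2}G_2\Omega^{1/2}\big),$$
where $G_1,G_2$ are independent standard complex Gaussian matrices. Let $(Z',z')$ be an independent copy.

From now on $\beta_k$ is evaluated at $\vartheta+(Z,z)$, and $\dot\beta_k$ is its derivative in the direction $(Z',z')$. We shall prove that, for $|\zeta|=1/2$,
$$E\|\Gamma^{1/2}\dot\beta_t\|_{\rm HS}^2\lesssim e^{CK}\,\frac\Lambda n\,\mu^{-1/a}\,\frac\tau\mu.\tag{11}$$

Put $A=H(\Gamma+Z)H$, $B=I-\eta A$ and $R_k=HB^kH$. Differentiating (7) gives
$$\dot\beta_t=\eta\sum_{k<t}R_{t-1-k}(z'-Z'\beta_k).$$
For fixed $F_1,F_2$ we have $E\|F_1GF_2\|_{\rm HS}^2=\|F_1\|_{\rm HS}^2\|F_2\|_{\rm HS}^2$. So Minkowski's inequality gives
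$$E\big[\|\Gamma^{1/2}\dot\beta_t\|_{\rm HS}^2\,\big|\,Z,z\big]\lesssim\frac1n\Big(\sum_{k<t}\|\Gamma^{1/2}R_k\Gamma_\tau^{1/2}\|_{\rm HS}\Big)^2\Big(\Lambda+\max_{k<t}\|\Gamma_\tau^{1/2}\beta_k\|_{\rm HS}^2\Big).\tag{12}$$

**Step 1: size of the perturbation.** For $|\zeta|=1/2$ we have $\|H\|\le1$ and $\|H\|_{\rm HS}^2\le2D$. By (4), $\|\Gamma^{1/2}(I-H)\|\lesssim\sqrt\mu$. Consequently
$$\|\Gamma_x^{1/2}Hu\|\lesssim\|\Gamma_{x+\mu}^{1/2}u\|\qquad(x\ge0).\tag{13}$$
The same bounds hold for $H^*=H_{\bar\zeta}$. By (4), every bounded operator $R$ satisfies
$$\|\Gamma^{1/2}R\|_{\rm HS}\lesssim x^{-1/(2a)}\|\Gamma_x^{1/2}R\|\qquad(x>0).\tag{14}$$

It follows that $F=\Sigma^{1/2}H\Gamma_\tau^{-1/2}$ has $\|F\|\lesssim1$ and $\|F\|_{\rm HS}^2\lesssim\tau^{-1/a}+\|H\|_{\rm HS}^2\lesssim D$. Let
$$\Xi=\|\Gamma_\tau^{-1/2}HZH\Gamma_\tau^{-1/2}\|=Cn^{-1/2}\|F^\top G_1F\| .$$
Chevet's inequality gives $E\|F^\top G_1F\|\lesssim\|F\|\,\|F\|_{\rm HS}$. With Gaussian concentration (see [16] for both), we get
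$$Ee^{x\Xi}\le\exp\big(Cx\sqrt{D/n}+Cx^2/n\big)\qquad(x\ge0).\tag{15}$$

**Step 2: smoothing estimates on $\{\Xi\le1/4\}$.** Put $\omega=\mu+\tau\Xi$ and $k_+=k+1$. Let $\mathcal M$ denote a quantity $\exp(CK\omega/\mu)$, where $C$ may change between occurrences. It absorbs constants and powers of $K$. For $k\le t$ we have $e^{Ck\omega}\le\mathcal M$ and $\omega\le\mathcal M/k_+$.

Write $\langle v,H\Gamma Hu\rangle=\langle\Gamma^{1/2}H^*v,\Gamma^{1/2}Hu\rangle$. Step 1 then gives
$$\operatorname{Re}\langle u,Au\rangle\ge\tfrac12\|\Gamma_\omega^{1/2}u\|^2-C\omega\|u\|^2,\qquad|\langle v,Au\rangle|\le C\|\Gamma_\omega^{1/2}v\|\,\|\Gamma_\omega^{1/2}u\|.\tag{16}$$
In particular $\|Au\|\lesssim\|\Gamma_\omega^{1/2}u\|$. So, for a small enough constant $\eta$,
$$\|Bu\|^2\le(1+C\omega)\|u\|^2-\tfrac\eta2\|\Gamma_\omega^{1/2}u\|^2 .$$
Iterating gives $\|B^k\|\le\mathcal M$ and $\sum_{j\le k}\|\Gamma_\omega^{1/2}B^ju\|^2\le\mathcal M\|u\|^2$. The same holds for $B^*$.

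Since $A$ and $B$ commute,
$$k_+\langle v,AB^ku\rangle=\sum_{j=0}^k\langle B^{*j}v,AB^{k-j}u\rangle .$$
The second part of (16) and Cauchy–Schwarz give $\|AB^k\|\le\mathcal M/k_+$. The first part of (16), applied to $B^ku$, then gives $\|\Gamma_\omega^{1/2}B^k\|^2\le\mathcal M/k_+$. Again the same holds for $B^*$.

Split $B^k$ into two nearly equal powers and use (13). For all $x,y\ge0$,
$$\|\Gamma_x^{1/2}HB^k\Gamma_y^{1/2}\|+\|\Gamma_x^{1/2}R_k\Gamma_y^{1/2}\|\le\mathcal M\,(x+1/k_+)^{1/2}(y+1/k_+)^{1/2}.\tag{17}$$
Apply (14) with $x=1/k_+$ and sum over $k$:
$$\sum_{k<t}\|\Gamma^{1/2}R_k\Gamma_\tau^{1/2}\|_{\rm HS}\le\mathcal M\sum_{k<t}k_+^{\frac1{2a}-\frac12}(\tau+1/k_+)^{1/2}\le\mathcal M\,\mu^{-1/(2a)}(\tau/\mu)^{1/2}.\tag{18}$$

**Step 3: the iterates on $\{\Xi\le1/4\}$.** We have $\beta_k=\eta\sum_{j<k}R_j(\Gamma\beta+z)$. Use the identities
$$H\Gamma\beta=A\beta+H\Gamma(I-H)\beta-HZH\beta,\qquad\eta\sum_{j<k}B^jA=I-B^k .$$
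They give
$$\beta_k=H(I-B^k)\beta+\eta\sum_{j<k}R_j\Gamma(I-H)\beta+\eta\sum_{j<k}HB^j\,H(z-ZH\beta).$$
Let $\Upsilon=\|\Gamma_\tau^{-1/2}H(z-ZH\beta)\|_{\rm HS}$. By (17) and $\|\beta\|_{\rm HS}\lesssim1$,
$$\|\Gamma_\tau^{1/2}\beta_k\|_{\rm HS}\le\mathcal M\Big(1+\sqrt\mu\sum_{j<t}j_+^{-1/2}+\Upsilon\sum_{j<t}(\tau+1/j_+)\Big)\le\mathcal M\big(1+(\tau/\mu+\log n)\Upsilon\big).\tag{19}$$

The variable $\Upsilon$ is the norm of a centred Gaussian vector. Hence
$$(E\Upsilon^4)^{1/2}\lesssim E\Upsilon^2\lesssim\|F\|_{\rm HS}^2\,\Lambda/n\lesssim D\Lambda/n .$$
By (6), $(\tau/\mu+\log n)^2D/n\lesssim1$. By (6) and (15), $E\mathcal M\le\exp(CK+CK^2/D)\le e^{CK}$.

Insert (18) and (19) into (12) and apply Cauchy–Schwarz. The contribution of $\{\Xi\le1/4\}$ satisfies (11).

**Step 4: the event $\{\Xi>1/4\}$.** Here $\|A\|\lesssim\Xi$, so $\|B^k\|\le e^{Ct\Xi}$. The right side of (12) is therefore at most $Cn^{-1}e^{Ct\Xi}(\Lambda+\|Hz\|_{\rm HS}^2)$.

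The variable $z$ is independent of $\Xi$, and $E\|Hz\|_{\rm HS}^2\lesssim\Lambda$. Take $x=c'n$ with $c'$ a small constant. Since $t=o(n)$ and $D=o(n)$, (15) gives
$$E[e^{Ct\Xi};\,\Xi>1/4]\le e^{-x/4}Ee^{2x\Xi}\le1 .$$
This event contributes $O(\Lambda/n)$, and (11) follows.

### 3.4 Conclusion

Apply Lemma 3 to $\Gamma^{1/2}\mathcal P$. Then use the second part of (8), Minkowski's inequality, (11), and the bound $2^{N+1}\sum_j|\pi_j|\le e^{CK}$. The variance in (9) is at most
$$\frac{Ce^{CK}}n\,\mu^{-1/a}\Big(1+\frac1{p\mu}\Big)\Big(1+\frac Jq\Big)\lesssim e^{CK}\mu_0^{2\gamma},$$
by $\mu\ge\mu_0$ and (3).

The constant $C$ does not depend on $c_0$, so we may choose $c_0\le\gamma/C$. Then
$$e^{CK}\mu_0^{2\gamma}\lesssim(\mu\mu_0)^\gamma\lesssim(\mu/K^2)^{2\gamma}.$$
With (9) and (10), the risk is $O(\mathcal E+(\mu/K^2)^{2\gamma})$. Since $K\asymp\log(e+\mu_*/\mu_0)$, this is the upper bound on $\mathcal R$ in Theorem 1. ∎

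## 4. Known covariance

**Upper bound.** Let $m=\lceil\mu_0^{-1/a}\rceil$ and $J=\lceil\mu_0^{-\gamma/r}\rceil$. Form $\hat X^{(1)}$ in the system $\varphi_1,\dots,\varphi_m$, and put $\hat S^*=\Gamma^{-1}\frac1n\sum_i\hat X_i^{(1)}\hat Y_i^\top$. By Lemma 4 and (3), the risk is at most a constant times
$$m^{-\alpha}+J^{-2r}+\frac\Lambda n\sum_{j\le m}\Big(1+\frac1{p\lambda_j}\Big)\lesssim\mathcal E .$$

**Two devices for the lower bounds.** Fix $\psi\in C_c^\infty(0,1)$ with $\|\psi\|=1$. The *$m$-bump system* is
$$\psi_k(t)=\sqrt m\,\psi\big(2m|t-\tfrac12|-k+1\big),\qquad k=1,\dots,m.$$
These functions are orthonormal, have disjoint supports, and satisfy $\|\psi_k\|_\infty\lesssim\sqrt m$. On their span $\|f\|_{H^s}\lesssim m^s\|f\|$, and similarly for $H^r$.

We shall construct Gaussian predictors of finite rank in such a span. They will satisfy (A3), (A4) and
$$\lambda_j\lesssim j^{-a},\qquad\|S\Gamma^{1/2-\gamma}\|_{\rm HS}\lesssim1.\tag{20}$$
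To obtain members of $\mathcal F$, add to $X$ the independent process $\sum_kk^{-a/2}\chi_k\sqrt2\sin(2\pi kt)$, with $\chi_k$ i.i.d. $N(0,1)$. Let $S$ vanish on the sines.

The sines are orthogonal to the bumps, by symmetry about $1/2$. So (A1)–(A4) hold for large $L$. The new data can be simulated from the old, and the loss can only increase. It therefore suffices to prove lower bounds for the finite-rank models.

**Lower bound.** Take $m$ and $J$ as above. Let $(\psi_j)$ be the $m$-bump system and $(\psi'_k)$ the $J$-bump system. Let $\Pi,\Pi'$ be the projections on their spans. Put $\Gamma=\mu_0\Pi$. For $\omega\in\{\pm1\}^{m\times J}$ put
$$S_\omega f=b\sum_{j,k}\omega_{jk}\langle\psi_j,f\rangle\psi'_k,\qquad\text{where }\ \mu_0\,mJb^2=c\,\mathcal E .$$
Then (20) and (A3) hold.

Since $\mathcal E\lesssim J^{-2r}\le1/J$, for small $c$ we have $S_\omega\Gamma S_\omega^*\preceq\Pi'/(4J)$. Take $\varepsilon\sim N(0,\Pi'/J-S_\omega\Gamma S_\omega^*)$. Then (A4) holds, $Y\sim N(0,\Pi'/J)$ for every $\omega$, and all canonical correlations between $X$ and $Y$ are at most $1/2$.

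Let $\Phi=(\psi_j(T_l))_{l,j}$ and $\Psi=(\psi'_k(T'_l))_{l,k}$. Given the times, the measurements on one subject are Gaussian. The diagonal blocks of their covariance are
$$\Sigma_1=I+\mu_0\Phi\Phi^\top,\qquad\Sigma_2=I+\Psi\Psi^\top/J,$$
and the cross-covariance is $\mu_0\Psi S_\omega\Phi^\top$.

After whitening the two blocks, the covariance has spectrum in $[1/2,3/2]$. On such matrices the Gaussian Kullback–Leibler divergence is at most a constant times the squared Hilbert–Schmidt distance. So flipping $\omega_{jk}$ gives a divergence at most
$$C\mu_0^2b^2\,(\Phi_j^\top\Sigma_1^{-1}\Phi_j)(\Psi_k^\top\Sigma_2^{-1}\Psi_k)\le C\mu_0^2b^2\min(\|\Phi_j\|^2,1/\mu_0)\min(\|\Psi_k\|^2,J),$$
where $\Phi_j$ and $\Psi_k$ are columns.

Average over the times and multiply by $n$. By (3), the result is at most
$$Cc\,n\mathcal E\,m^{-1}\min(p\mu_0,1)\min(q/J,1)\lesssim c .$$
Assouad's lemma [17, Theorem 2.12] gives a risk of order at least $\mu_0b^2mJ\asymp\mathcal E$. Since $\Gamma$ was fixed, $\mathcal R\ge\mathcal R_{\rm known}\gtrsim\mathcal E$. ∎

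## 5. The lower bound for unknown covariance

It remains to prove $\mathcal R\gtrsim(\mu_*/\log^2n)^{2\gamma}$. By Section 4 we may assume that $n$ is large and $\mu_*\ge\mu_0$. Put
$$D=\lceil\mu_*^{-1/(2s)}\rceil,\qquad K=2\lceil2\log_2D\rceil,\qquad\kappa=c_1\mu_*,\qquad\lambda=\kappa/K^2,$$
where the constant $c_1\le1$ is chosen in Section 5.5.

By (3), $np\ge\mu_*^{-2-1/a}$, while $np^2=\mu_*^{-2-1/(2s)}$. Hence
$$\frac D2\le np^2\mu_*^2\le D,\qquad D\mu_*\le2,\qquad p\mu_*\le2\mu_*^{1/a},\qquad\frac Dn\le8\mu_*^{2/a}.\tag{21}$$
Also $\mu_*\le n^{-1/3}$, so $K\asymp\log n$. All $o(1)$ terms below are uniform in $p$ and $q$.

### 5.1 A hidden chain

Let $\mathcal L$ be the symmetric tridiagonal $K\times K$ matrix with
$$u^\top\mathcal Lu=\sum_{j<K}(u_j-u_{j+1})^2+u_K^2 .$$
By Cauchy–Schwarz, $u_j^2\le Ku^\top\mathcal Lu$ for each $j$. Thus $K^{-2}I\preceq\mathcal L\preceq4I$. The first column of $\mathcal L^{-1}$ is $(K,K-1,\dots,1)^\top$.

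Use the $2D$-bump system. For $x=(x_1,\dots,x_K)$, with $x_j\in\{\pm1\}^D$ and $x_1=(1,\dots,1)$ fixed, define
$$v_j=D^{-1/2}\sum_{k=1}^Dx_{jk}\psi_k\quad(j\text{ odd}),\qquad v_j=D^{-1/2}\sum_{k=1}^Dx_{jk}\psi_{D+k}\quad(j\text{ even}).$$
Let $V=(v_1,\dots,v_K)$. The parameter set is $\mathcal K=\{x:\frac12I\preceq V^*V\preceq2I\}$. Put
$$\theta=\kappa V\mathcal LV^*,\qquad\Gamma'=\theta(I-p\theta)^{-1}=\theta+p\theta\Gamma' .$$

Since $\|v_j\|_\infty\lesssim1$, the kernel of $\theta$ is bounded by $h=CK\kappa$. By (21), $ph=o(1)$. The Neumann series then bounds the kernel of $\Gamma'$ by $2h$. Also $\theta\preceq\Gamma'\preceq2\theta$.

We have $v_jv_{j+1}\equiv0$, and $v_j^2$ does not depend on $x$. Therefore the diagonal $d(t)=\theta(t,t)$ does not depend on $x$.

Let $g=\rho v_1$, where $\rho=\kappa K^{-3/2}\lambda^{\gamma-1/2}$. Take independent $X'\sim N(0,\Gamma')$ and $y\sim N(0,1)$, and set
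$$X=X'+yg,\qquad Y=y\mathbf 1 .$$
Then $\Gamma=\Gamma'+g\otimes g$. This is a linear model with $Sf=\langle\beta,f\rangle\mathbf 1$ and $\beta=\Gamma^{-1}g$, where inverses are taken on the range of $V$. The residual is Gaussian and independent of $X$, with pointwise variance at most $1$.

For $x\in\mathcal K$, the operator $\Gamma$ has $K$ nonzero eigenvalues, all in $[\lambda/2,17\kappa]$. We have
$$\Gamma'^{-1}=\theta^{-1}-pI,\qquad\beta=\frac{\Gamma'^{-1}g}{1+\langle g,\Gamma'^{-1}g\rangle},\qquad\langle v_j,\theta^{-1}g\rangle=\frac\rho\kappa(K+1-j).$$
Since $p\kappa=o(1)$ and $0\le\langle g,\Gamma'^{-1}g\rangle\le\rho^2K/\kappa\le1$, it follows that
$$\langle v_j,\beta\rangle\asymp K^{-3/2}\lambda^{\gamma-1/2}(K+1-j).\tag{22}$$
In particular $\|\beta\|\lesssim\lambda^{\gamma-1/2}$, so $\|\Gamma^{1/2-\gamma}\beta\|\lesssim1$. Also $\kappa K^a=o(1)$ and $\kappa\lesssim D^{-2s}$. Thus (20), (A3) and (A4) hold.

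Given an estimator, put $\hat\beta=\hat S^*\mathbf 1$, and let $\bar v=\sum_{j>K/2}v_j$. Since $\Gamma\succeq\lambda VV^*$,
$$\|(\hat S-S)\Gamma^{1/2}\|_{\rm HS}^2\ge\lambda\|V^*(\hat\beta-\beta)\|^2\ge\frac\lambda K\langle\hat\beta-\beta,\bar v\rangle^2 .$$
By (22), $\langle\beta,\bar v\rangle\gtrsim K^{1/2}\lambda^{\gamma-1/2}$. So the loss is at least $c\lambda^{2\gamma}$ whenever $\langle\hat\beta,\bar v\rangle\le0$. It suffices to show that every estimator satisfies
$$\max_{x\in\mathcal K}\Pr\nolimits_x\big(\langle\hat\beta,\bar v\rangle\le0\big)\ge0.4.\tag{23}$$

### 5.2 Reduction to an exponential family

Reveal each $y_i$ to the statistician. Since $g$ and $d$ are known, the predictor measurements are equivalent to
$$W_l=\frac{U_l-yg(T_l)}{\sqrt{1+d(T_l)}}=\frac{X'(T_l)+\delta_l}{\sqrt{1+d(T_l)}} .$$
The remaining data are independent of $(T,W)$, and their law does not depend on $x$. They only randomize the estimator.

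Let $\mathsf P_x$ be the law of $(T,W)$ for one subject. Given $T$, we have $W\sim N(0,I+M')$, where
$$M'_{ll'}=\frac{\Gamma'(T_l,T_{l'})}{\sqrt{(1+d(T_l))(1+d(T_{l'}))}}\quad(l\ne l'),\qquad M'_{ll}=O(ph^2).$$

Let $M_{ll'}=\theta(T_l,T_{l'})1_{l\ne l'}$. Both $M$ and $M'$ have Hilbert–Schmidt norm $O(ph)=o(1)$. Define $\mathsf Q_x$ to have density
$$z(x)^{-1}\exp\big(\tfrac12W^\top MW\big)$$
with respect to the law of uniform times and an independent standard Gaussian $W$. Here $z(x)$ is the normalizing constant.

**Lemma 5.** *Uniformly over $x\in\mathcal K$, the total variation distance between $\mathsf P_x^{\otimes n}$ and $\mathsf Q_x^{\otimes n}$ is $o(1)$.*

*Proof.* Under $\mathsf Q_x$, the times have density proportional to $e^f$, where $f=-\frac12\log\det(I-M)$. Given the times, $W\sim N(0,(I-M)^{-1})$. Hence, with expectations over uniform times,
$$\mathrm{KL}(\mathsf P_x\|\mathsf Q_x)=\log Ee^{f-Ef}+E\,\mathrm{KL}\big(N(0,I+M')\,\|\,N(0,(I-M)^{-1})\big).$$

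By the Schur complement formula, deleting row and column $l$ changes $\det(I-M)$ by a factor $1+O(ph^2)$. So changing $T_l$ changes $f$ by $O(ph^2)$. McDiarmid's exponential moment bound shows that the first term is $O(p^3h^4)$.

Let $\mathcal D=(I-M)(I+M')-I=M'-M-MM'$. Its eigenvalues $d_k$ are real and $o(1)$. The Gaussian divergence is $\frac12\sum_k(d_k-\log(1+d_k))\le\|\mathcal D\|_{\rm HS}^2$.

The diagonal entries of $\mathcal D$ are $O(ph^2)$. For $l\ne l'$, the identity $\Gamma'=\theta+p\theta\Gamma'$ gives
$$\mathcal D_{ll'}=p\int_0^1\theta(T_l,t)\Gamma'(t,T_{l'})\,dt-\sum_{k\ne l,l'}\theta(T_l,T_k)\Gamma'(T_k,T_{l'})+O(h^2).$$
Given $T_l$ and $T_{l'}$, this is a centred sum of $p-2$ independent terms of size $O(h^2)$, plus $O(h^2)$. Thus $E\mathcal D_{ll'}^2\lesssim ph^4$ and $E\|\mathcal D\|_{\rm HS}^2\lesssim p^3h^4$.

Finally, by (21),
$$np^3h^4\lesssim K^4(D\mu_*)(p\mu_*)\lesssim K^4\mu_*^{1/a}=o(1).$$
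Pinsker's inequality completes the proof. ∎

Write $\boldsymbol\psi=(\psi_1,\dots,\psi_{2D})^\top$, and identify $\theta$ with its matrix in this basis. The likelihood under $\mathsf Q_x^{\otimes n}$ is $z(x)^{-n}\exp(\frac12\operatorname{tr}\theta\mathcal G)$, where
$$\mathcal G=\sum_{i=1}^nG_i,\qquad G_i=\sum_{l\ne l'}W_{il}W_{il'}\,\boldsymbol\psi(T_{il})\boldsymbol\psi(T_{il'})^\top .$$

### 5.3 The norm of the sufficient statistic

We use the sharp matrix concentration inequality of Brailovskaya and van Handel [18]. Let $\mathcal X$ be a sum of independent centred symmetric $m\times m$ matrices, each of norm at most $R$. Put $\sigma^2=\|E\mathcal X^2\|$ and $v^2=\sup_{\|A\|_{\rm HS}\le1}E(\operatorname{tr}A\mathcal X)^2$. Then
$$E\|\mathcal X\|\le2\sigma+C\big(v^{1/2}\sigma^{1/2}\log^{3/4}m+R^{1/3}\sigma^{2/3}\log^{2/3}m+R\log m\big).$$
Since $\sigma^2\le mv^2$, this implies
$$E\|\mathcal X\|\lesssim v\sqrt m+R\log^2m.\tag{24}$$

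**Lemma 6.** *There is a constant $C_2$, independent of $c_1$, such that $\|\mathcal G\|\le C_2\sqrt{np^2D}$ with $\mathsf P_x^{\otimes n}$-probability at least $0.9$, for every $x\in\mathcal K$.*

*Proof.* For a unit vector $u$, put $\tilde u=u^\top\boldsymbol\psi/\sqrt{1+d}$. Then $u^\top(EG_1)u=p(p-1)\langle\tilde u,\Gamma'\tilde u\rangle$. Hence
$$\|E\mathcal G\|\le16np^2\kappa\le16\sqrt{np^2D}.$$

For symmetric $A$, let $[A]$ be the matrix with entries $\boldsymbol\psi(T_l)^\top A\boldsymbol\psi(T_{l'})1_{l\ne l'}$. Then $\operatorname{tr}AG_1=W^\top[A]W$. Given $T$, this has mean $\operatorname{tr}([A]M')$ and variance $O(\|[A]\|_{\rm HS}^2)$. Therefore
$$E(\operatorname{tr}AG_1)^2\lesssim E\|[A]\|_{\rm HS}^2\le p^2\|A\|_{\rm HS}^2 .$$

Next,
$$\|G_1\|\le\Big\|\sum_lW_l\boldsymbol\psi(T_l)\Big\|^2+\sum_lW_l^2\|\boldsymbol\psi(T_l)\|^2 .$$
Given $T$, the right side is a nonnegative Gaussian quadratic form with mean $O(pD)$. So it is subexponential at scale $pD$, and it exceeds $R=CpD\log n$ with probability at most $n^{-3}$.

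Replace each $G_i$ by $G_i1_{\{\|G_i\|\le R\}}$. This changes the sum with probability at most $n^{-2}$. It changes the mean of the sum by $O(pD/\sqrt n)$.

Apply (24) to the centred truncated sum, with $m=2D$ and $v^2\lesssim np^2$. By (21), $R\log^2(2D)=o(\sqrt{np^2D})$. Markov's inequality finishes the proof. ∎

### 5.4 A weakly coupled Ising chain forgets its first layer

**Lemma 7.** *Let $\mathcal B$ be a symmetric block-tridiagonal matrix with $K$ block rows of size $D$, and suppose $\|\mathcal B\|\le\epsilon:=1/100$. Let $\nu(x)\propto\exp(\frac12x^\top\mathcal Bx)$ on $(\{\pm1\}^D)^K$, with $x_1$ fixed. Then:*

1. *With probability at least $1-16K^4/D$, we have $\sum_{k\ne j}|x_j^\top x_k|\le D/2$ for every $j$.*
2. *The law of $(x_j)_{j>K/2}$ is within total variation $D2^{-K/2}$ of a law invariant under a global change of sign.*

*Proof.* Condition on $x_1,\dots,x_j$. The later layers have law
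$$\nu_b(u)\propto\exp\big(\tfrac12u^\top\mathcal Ju+b^\top u\big).$$
Here $\mathcal J$ is the corresponding principal submatrix of $\mathcal B$ plus $2\epsilon I$. Adding $2\epsilon I$ does not change the law on the cube, and it makes $\mathcal J$ positive definite. The field $b$ is supported on layer $j+1$, and $\|b\|\le\epsilon\sqrt D$.

Define $\|u\|_*^2=\sum_{k>j}4^{k-j-1}\|u_k\|^2$. Treating the three block diagonals separately shows that the induced norm of $\mathcal J$ is at most $3\epsilon+2\epsilon+\epsilon/2\le1/2$.

For an arbitrary field $b$, let $\phi$ have density proportional to
$$\exp\big(-\tfrac12\phi^\top\mathcal J^{-1}\phi\big)\prod_i\cosh(\phi_i+b_i).$$
Gaussian integration shows that $\nu_b$ is the mixture over $\phi$ of the product laws with mean vector $\mathbf m=\tanh(\phi+b)$. The law of $\phi$ is invariant for the Langevin diffusion
$$d\phi=\big(-\phi+\mathcal J\tanh(\phi+b)\big)\,dt+(2\mathcal J)^{1/2}\,d\mathsf W_t,$$
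where $\mathsf W$ is a Brownian motion.

Run stationary solutions for two fields $b,b'$ with the same Brownian motion. Since $\tanh$ is 1-Lipschitz,
$$\frac d{dt}\|\phi-\phi'\|_*\le-\tfrac12\|\phi-\phi'\|_*+\tfrac12\|b-b'\|_* .$$
The joint laws have fixed marginals, so they have a weak limit point as $t\to\infty$. This limit is a coupling with $\|\phi-\phi'\|_*\le\|b-b'\|_*$ almost surely. Under it,
$$\|\mathbf m-\mathbf m'\|_*\le2\|b-b'\|_*.\tag{25}$$

The same argument works in the Euclidean norm. So the map $b\mapsto E_{\nu_b}u$ is 2-Lipschitz. Its Jacobian is the covariance of $\nu_b$, which therefore has norm at most $2$.

Now take $b$ to be the actual field and $b'=0$. The law $\nu_0$ is sign-invariant, and (25) gives
$$\|\mathbf m_k-\mathbf m'_k\|\le4\epsilon\,2^{-(k-j)}\sqrt D\qquad(k>j).\tag{26}$$
Hence, given the first $j$ layers, $x_j^\top x_k/D$ has mean at most $4\epsilon2^{-(k-j)}$ in absolute value. Its conditional variance is at most $2/D$.

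By Chebyshev's inequality and a union bound, with probability at least $1-16K^4/D$ all these variables are within $1/(4K)$ of their conditional means. Since $8\epsilon+1/4\le1/2$, part 1 follows.

For part 2, take $j=1$. The total variation distance between two product laws on the cube is at most half the $\ell^1$ distance between their means. By (26), on the layers $k>K/2$ this is at most $\sum_{k>K/2}2\epsilon D\,2^{-(k-1)}\le D2^{-K/2}$. ∎

### 5.5 Proof of (23)

Choose $c_1\le1/(400C_2)$. Put on $\mathcal K$ the prior proportional to $z(x)^n$, which cancels the normalizing constant in the likelihood.

In the experiment $\mathsf Q_x^{\otimes n}$, the posterior is then exactly $\nu(\,\cdot\mid\mathcal K)$, where
$$\nu(x)\propto\exp\big(\tfrac12\operatorname{tr}\theta\mathcal G\big)=\exp\big(\tfrac12x^\top\mathcal Bx\big).$$
Here $\mathcal B$ is a principal submatrix of $(\kappa/D)\,\mathcal L\otimes\mathcal G$, so it is block tridiagonal.

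By Lemmas 5 and 6, the event $\|\mathcal G\|\le C_2\sqrt{np^2D}$ has probability at least $0.9-o(1)$ in this experiment. On that event, (21) gives
$$\|\mathcal B\|\le4\kappa\|\mathcal G\|/D\le4c_1C_2\le1/100,$$
so Lemma 7 applies.

Since $\|v_j\|=1$ and $|\langle v_j,v_k\rangle|\le|x_j^\top x_k|/D$, part 1 of Lemma 7 and Gershgorin's theorem give $\nu(\mathcal K)=1-o(1)$.

The function $\bar v$ is linear in $(x_j)_{j>K/2}$, and $D2^{-K/2}\le1/D$. Given the data and any randomization, $\hat\beta$ is fixed. So part 2 of Lemma 7 shows that $\langle\hat\beta,\bar v\rangle\le0$ has posterior probability at least $1/2-o(1)$.

Averaged over the prior, this event therefore has probability at least $0.45-o(1)$ under $\mathsf Q_x^{\otimes n}$. By Lemma 5 the same holds under $\mathsf P_x^{\otimes n}$. This proves (23), and hence
$$\mathcal R\gtrsim\lambda^{2\gamma}\asymp\Big(\frac{\mu_*}{\log^2n}\Big)^{\alpha/a}.$$
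The proof of Theorem 1 is complete. ∎

## References

[1] G. Chagny, A. Meynaoui, A. Roche. Adaptive nonparametric estimation in the functional linear model with functional output. arXiv:2203.00518, 2022.

[2] C. Crambes, A. Mas. Asymptotics of prediction in functional linear regression with functional outputs. *Bernoulli* 19, 2013.

[3] F. Yao, H.-G. Müller, J.-L. Wang. Functional linear regression analysis for longitudinal data. *Ann. Statist.* 33, 2005.

[4] H. Zhou, F. Yao, H. Zhang. Functional linear regression for discretely observed data: from ideal to reality. *Biometrika* 110, 2023.

[5] S. Sphabmixay. Optimal estimation for functional linear regression with noisy discretized data. arXiv:2609.08671, 2026.

[6] S. Yan, F. Yao. Functional linear regression from sparse to dense designs: a pooling-ridge method and minimax optimality. arXiv:2608.25468, 2026.

[7] T. T. Cai, Y. Li. The cost of discretization in functional linear regression: minimax rates and adaptation. Preprint, 2026; see also the account in [8].

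[8] S. Yan, F. Yao. Functional principal component analysis: minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228, 2026.

[9] J. Baik, G. Ben Arous, S. Péché. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. *Ann. Probab.* 33, 2005.

[10] T. T. Cai, M. G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* 39, 2011.

[11] Y. Wu, P. Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. *Ann. Statist.* 47, 2019.

[12] W. Kong, G. Valiant. Estimating learnability in the sublinear data regime. *NeurIPS*, 2018; arXiv:1805.01626.

[13] M. Hanke. Accelerated Landweber iterations for the solution of ill-posed equations. *Numer. Math.* 60, 1991.

[14] Y. Nesterov. *Introductory Lectures on Convex Optimization.* Kluwer, 2004.

[15] R. Bauerschmidt, T. Bodineau. A very simple proof of the LSI for high temperature spin systems. *J. Funct. Anal.* 276, 2019.

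[16] R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.

[17] A. B. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.

[18] T. Brailovskaya, R. van Handel. Universality and sharp matrix concentration inequalities. *Geom. Funct. Anal.* 34, 2024.
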